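\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cour}{\mathrm{Cour}}
\newcommand{\Quant}{\mathrm{Quant}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\title{Unitary representations in higher geometric prequantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct the Hilbert spaces and self-adjoint operators of higher geometric prequantization. To every $U(1)$-$n$-bundle with connection on a manifold $X$ and every class in $H_{n-1}(X,\mathbb Z)$ we attach a separable Hilbert space of sections of the transgressed line bundle. The bisections of the higher Courant groupoid, taken up to homotopy, act on it by a strongly continuous irreducible unitary representation. The local observables of $n$-plectic geometry satisfy Dirac's commutation rule on one dense invariant domain, where they are essentially self-adjoint whenever their flows are complete. Taken together, these representations are faithful. The tool is a measure on cycles whose logarithmic derivatives of all orders have all moments. As applications we obtain faithful unitary representations of the universal central extension of the exact divergence-free vector fields, an irreducible quantization of the observables of multicotangent bundles, and a faithful unitary representation of the Mickelsson--Faddeev algebra on a separable Hilbert space.
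\end{abstract}

\tableofcontents

\section{Motivation}

\subsection{Prequantization as a unitary representation}

Let $(X,\omega)$ be a symplectic manifold with a prequantum line bundle $(L,\nabla)$. The theorem of Kostant and Souriau \cite{Kostant} has two halves. The geometric half says that the automorphisms of $(L,\nabla)$ form a central extension of the Hamiltonian symplectomorphisms, whose Lie algebra is the Poisson algebra. The analytic half says that this extension acts faithfully and unitarily on $L^2(X,L)$. The generators of the action are the prequantum operators
\[
O_H=\tfrac{i}{2\pi}\nabla_{v_H}+H ,\qquad [O_H,O_{H'}]=\tfrac{i}{2\pi}O_{\{H,H'\}} .
\]
It is the second half that turns classical observables into quantum mechanical ones.

Fiorenza, Rogers and Schreiber \cite{FRS} extended the geometric half to field theory. They replace $\omega$ by a closed $(n+1)$-form and $(L,\nabla)$ by a map $\nabla\colon X\to\mathbf B^nU(1)_{\mathrm{conn}}$ with curvature $\omega$. The automorphisms of $\nabla$ form the quantomorphism $\infty$-group, which differentiates to the $L_\infty$-algebra $\mathfrak{Poisson}(X,\omega)$ of local observables of \cite{Rogers}. An observable of degree zero is a pair $(v,H)$ of a vector field and an $(n-1)$-form with $\iota_v\omega+dH=0$. Forgetting the top connection form places the quantomorphisms inside a larger group, the bisections of the higher Courant groupoid.

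Here we prove the analytic half, for all $n$ and all $(X,\nabla)$. A state in codimension one is a wave function of an $(n-1)$-cycle $z$ in $X$, with values in a line $L_z$ obtained from $\nabla$ by transgression. The observable $(v,H)$ should act by
\begin{equation}\label{eq:formal}
O(v,H)=\tfrac{i}{2\pi}\nabla_v+\int_zH .
\end{equation}
Theorem \ref{thm:main} provides a separable Hilbert space of such wave functions. On it the operators \eqref{eq:formal}, with the usual half-density correction, satisfy Dirac's rule and exponentiate to a unitary representation of the quantomorphisms. This representation extends to the Courant bisections, where it is irreducible, and we determine its kernel. Higher quantomorphism extensions include several infinite-dimensional Lie algebras whose unitary representations have been sought independently, and we treat some of them in Section \ref{sec:examples}.

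\subsection{The need for a measure}

The line bundle $L$ and the formula \eqref{eq:formal} are well known, see \cite{Gawedzki,Brylinski,Ismagilov,HV}. The difficulty is the inner product. For $n\geq2$ the space of cycles is infinite-dimensional and has no Liouville measure. Approaches such as \cite{RogersThesis,BunkSzabo} pass instead to codimension two and produce linear categories.

The same difficulty occurs in two older problems. The first is the quantization of vortex filaments by representations of volume-preserving diffeomorphisms, proposed in \cite{RasettiRegge} and studied in \cite{GMS} and \cite[Chapter 3]{Brylinski}. The second is to find a faithful unitary representation of the Mickelsson--Faddeev extension \cite{Faddeev,Mickelsson}, the analogue in three space dimensions of an affine Kac--Moody algebra. Pickrell \cite{Pickrell} proved that the universal operator version of this extension has no faithful unitary representation on a separable Hilbert space, and examined what a representation of the extension itself would entail. We know of no earlier construction of one. Theorem \ref{thm:MF} gives such a construction.

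Building representations of diffeomorphism groups from quasi-invariant measures goes back to the work on point configurations of Goldin and of Vershik, Gelfand and Graev \cite{Goldin,VGG}. The closest predecessor of our analysis is due to Shavgulidze \cite{Shav}, who constructed measures on groups of $C^k$ diffeomorphisms that are quasi-invariant under smoother diffeomorphisms. The bare existence of a quasi-invariant measure on cycles can be deduced from his theorem. For Dirac's rule we need moment bounds on logarithmic derivatives of every order, and we obtain them from a different and self-contained construction. We compose independent random perturbations of the identity at increasing frequencies. An infinitesimal diffeomorphism is then absorbed into the random variables, one scale at a time. This combines the smoothing scheme of Nash and Moser \cite{Hamilton} with the idea, familiar from Malliavin calculus and from \cite{HM}, of trading a variation of the initial condition for a variation of the noise.

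Our results are kinematical, as those of Kostant and Souriau are. The measure is not canonical, and we construct neither a Hamiltonian bounded below nor a field theory on bordisms. In particular we do not answer Brylinski's question \cite[p.~249]{Brylinski}, recalled in \cite{FRS,RW}, of recovering the positive energy representations of loop groups from the basic gerbe.

\section{Measures on spaces of cycles}

No gerbe appears in this section. The measure is constructed in \ref{sec:random} and \ref{sec:ibp}, and its consequences are drawn in \ref{sec:quasi}.

\subsection{Smooth measures}

Let $X$ be a manifold and let $0\le p<\dim X$. Write $\mathcal E$ for the space of compactly supported $p$-currents on $X$, with the weak topology. It is a countable union of compact metrizable sets, hence a standard Borel space. A diffeomorphism $\phi$ acts on $\mathcal E$ by pushforward, written $z\mapsto\phi z$.

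A \emph{polynomial} on $\mathcal E$ is a polynomial in finitely many functions $z\mapsto\int_z\beta$, with $\beta\in\Omega^p(X)$. Polynomials are stable under diffeomorphisms. By the Stone--Weierstrass theorem they are dense in the continuous functions on any compact subset of $\mathcal E$. A vector field $v$ acts on polynomials by the derivation $\partial_v$ with $\partial_v\int_z\beta=\int_z\mathcal L_v\beta$, and $[\partial_v,\partial_w]=\partial_{[v,w]}$. We write $L^{\infty-}=\bigcap_{s<\infty}L^s$.

\begin{definition}\label{def:smooth}
A compactly supported probability measure $\nu$ on $\mathcal E$ is \emph{smooth} if for every $r\geq1$ there are a continuous seminorm $\|\cdot\|$ on $\mathfrak X(X)$ and a function $B_r\in L^{\infty-}(\nu)$ such that
\begin{equation}\label{eq:smooth}
\Bigl|\int\partial_{v_1}\cdots\partial_{v_r}F\,d\nu\Bigr|\le\|v_1\|\cdots\|v_r\|\int|F|\,B_r\,d\nu
\end{equation}
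for all polynomials $F$ and all vector fields $v_1,\dots,v_r$.
\end{definition}

The image of a smooth measure under a diffeomorphism is smooth. By the Riesz representation theorem, a smooth measure has \emph{logarithmic derivatives} $\ell_{v_1\cdots v_r}\in L^{\infty-}(\nu)$, defined by
\begin{equation}\label{eq:logder}
\int F\,\ell_{v_1\cdots v_r}\,d\nu=(-1)^r\int\partial_{v_1}\cdots\partial_{v_r}F\,d\nu .
\end{equation}
They are linear in each $v_i$, and $|\ell_{v_1\cdots v_r}|\le\|v_1\|\cdots\|v_r\|B_r$.

Let $z_0$ be a nonzero integral simplicial $p$-cycle of a smooth triangulation of $X$, with support $|z_0|$. The fundamental cycle of a closed oriented submanifold is an example.

\begin{theorem}\label{thm:measure}
For every $k\geq2$ there is a smooth measure whose support consists of currents $u_*z_0$, where $u$ is a $C^k$ embedding into $X$ of a fixed neighbourhood of $|z_0|$. The embeddings $u$ may be taken uniformly as $C^k$-close to the inclusion as we wish.
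\end{theorem}

\subsection{A random diffeomorphism of the torus}\label{sec:random}

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$. We regard vector fields on $\mathbb T$ as maps to $\mathbb R^N$ and write $\|\cdot\|_l$ for the $C^l$ norm. For $j\geq1$ put
\[
\Lambda_j=2^{j^2}.
\]
We will use three properties of this sequence. We have $\Lambda_{j+1}\le\Lambda_j^4$. For each $m$, the ratio $\Lambda_{j+1}^{m-1}/\Lambda_j^m$ is bounded. For each $C$, the ratio $C^j/\Lambda_j$ is bounded.

Let $E_j$ be the basis, made of sines and cosines times coordinate vectors, of the real vector fields with Fourier modes in $[-\Lambda_j,\Lambda_j]^N$. It has at most $C\Lambda_j^N$ elements. Let $\chi$ be an even smooth function, supported in $[-1,1]^N$ and equal to $1$ near the origin, and let $P_j$ be the Fourier multiplier $\chi(\xi/\Lambda_j)$. It takes values in the span of $E_j$, and
\[
\|P_jw\|_m\le C_m\|w\|_m,\qquad\|w-P_jw\|_0\le C_m\Lambda_j^{-m}\|w\|_m .
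\]

Let $t_a$, for $a=(j,e)$ with $e\in E_j$, be independent random variables in $[-1,1]$ with density $\varrho(t)=c\exp(-1/(1-t^2))$. For a small $\varepsilon>0$ put
\[
\sigma_j=\varepsilon\Lambda_j^{-N-k-2},\qquad W_j=\sigma_j\sum_{e\in E_j}t_{j,e}\,e,\qquad\varphi_j=\id+W_j,\qquad f_j=\varphi_1\circ\cdots\circ\varphi_j .
\]
For all values of the variables we have
\begin{equation}\label{eq:W}
\|W_j\|_l\le C_l\,\varepsilon\,\Lambda_j^{l-k-2}.
\end{equation}
Thus $\sum_j\|W_j\|_{k+1}\le C\varepsilon$, and we may assume that $DW_j$ has operator norm at most $1/2$. From $f_j-\id=(f_{j-1}-\id)\circ\varphi_j+W_j$ and the chain rule we get
\[
\|f_j-\id\|_{k+1}\le(1+C\|W_j\|_{k+1})\|f_{j-1}-\id\|_{k+1}+\|W_j\|_{k+1}.
\]
Hence $\|f_j-\id\|_{k+1}\le C\varepsilon$, and then $\|f_j-f_{j-1}\|_k\le C\|W_j\|_k$. So $f_j$ converges in $C^k$, uniformly in $t=(t_a)$. The limit $f$ depends continuously on $t$ and satisfies $\|f-\id\|_k\le C\varepsilon$.

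We now absorb a smooth vector field $w$ into the variables $t_a$. Define linear operators and vector fields by
\[
T_jy=(D\varphi_j)^{-1}\bigl(y\circ\varphi_j-P_jy\bigr),\qquad w_1=w,\qquad w_{j+1}=T_jw_j .
\]
The operator $T_j$ depends only on the variables of level $j$, and $w_j$ only on those of level less than $j$. Define functions $\eta_a=\eta_a(w)$ of $t$ by
\[
P_jw_j=\sigma_j\sum_{e\in E_j}\eta_{j,e}\,e ,
\]
and write $\partial_a=\partial/\partial t_a$.

\begin{lemma}\label{lem:identity}
For every $J$,
\[
w\circ f_J=\sum_{a\text{ of level }\le J}\eta_a\,\partial_af_J+Df_J\cdot w_{J+1}.
\]
\end{lemma}
\begin{proof}
For $J=0$, with $f_0=\id$, this is trivial. Compose the identity for $J-1$ on the right with $\varphi_J$. The sum becomes $\sum\eta_a\partial_af_J$ over the levels below $J$. The last term becomes
\[
(Df_{J-1}\circ\varphi_J)(w_J\circ\varphi_J)=(Df_{J-1}\circ\varphi_J)\,P_Jw_J+Df_J\cdot w_{J+1}.
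\]
The first summand on the right is $\sum_e\eta_{J,e}\,\partial_{J,e}f_J$.
\end{proof}

The main estimate says that the remainders $w_j$ decay faster than every power of $\Lambda_j$, although the $W_j$ decay only like a fixed power.

\begin{lemma}\label{lem:decay}
For all $r,l,q$ there are $m$ and $C$ such that
\[
\|\partial^\gamma w_j\|_l\le C\Lambda_j^{-q}\|w\|_m
\]
for all $j$, all $t$, and all partial derivatives $\partial^\gamma$ in the variables $t_a$ of order at most $r$.
\end{lemma}
\begin{proof}
Fix $m\geq2$. The standard tame estimates for products and compositions (see the appendix on H\"older norms in \cite{Hormander}) and the mean value theorem give
\[
\|T_jy\|_m\le C_m\bigl(\|y\|_m+\|W_j\|_{m+1}\|y\|_1\bigr),\qquad
\|T_jy\|_0\le C_m\bigl(\Lambda_j^{-m}\|y\|_m+\|W_j\|_0\|y\|_1\bigr).
\]
Put $N_j(y)=\|y\|_m+\Lambda_j^{m-1}\|y\|_0$. By interpolation, $\|y\|_1\le C_m\Lambda_j^{2-m}N_j(y)$. Together with \eqref{eq:W} this gives
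\[
\|T_jy\|_m\le C_mN_j(y),\qquad\|T_jy\|_0\le C_m\Lambda_j^{-m}N_j(y).
\]
Since $\Lambda_{j+1}^{m-1}/\Lambda_j^m$ is bounded, we obtain $N_{j+1}(T_jy)\le C_mN_j(y)$. Iterating, $N_j(T_{j-1}\cdots T_iy)\le C_m^{\,j}N_i(y)$ for $i\le j$. We interpolate again and absorb $C_m^{\,j}$ into one factor $\Lambda_j$. The result is
\begin{equation}\label{eq:propagate}
\|T_{j-1}\cdots T_i\,y\|_l\le C_m\,\Lambda_j^{l+2-m}N_i(y)\qquad(l\le m,\ i\le j).
\end{equation}
Taking $i=1$ and $m$ large proves the lemma for $r=0$.

We continue by induction on $r$. Let $\gamma\neq0$, and let $i$ be the highest level of a variable occurring in $\gamma$. If $i\geq j$ the derivative vanishes. Otherwise
\[
\partial^\gamma w_j=T_{j-1}\cdots T_{i+1}\,y,\qquad y=(\partial^{\gamma'}T_i)(\partial^{\gamma''}w_i),
\]
where $\gamma'$ is the part of $\gamma$ of level $i$ and $\gamma''$, of order less than $r$, is the rest. By the chain rule and \eqref{eq:W}, the operator $\partial^{\gamma'}T_i$ maps $C^{m+r}$ to $C^m$ with norm at most $C\Lambda_i^s$, where $C$ and $s$ depend only on $m$ and $r$. The induction hypothesis and $\Lambda_{i+1}\le\Lambda_i^4$ therefore give $N_{i+1}(y)\le C\|w\|_{m'}$ for some $m'$, uniformly in $i$. Now apply \eqref{eq:propagate}.
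\end{proof}

For $a=(j,e)$ put $\lambda_a=\Lambda_j^{-N-1}$, so that $\sum_a\lambda_a<\infty$. The Fourier coefficients of $P_jw_j$ are bounded by $C\|w_j\|_0$. So for each $r$ there are $m$ and $C$ with
\begin{equation}\label{eq:eta}
|\partial^\gamma\eta_a(w)|\le C\lambda_a\|w\|_m\qquad(|\gamma|\le r).
\end{equation}

\subsection{Integration by parts}\label{sec:ibp}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Embed a relatively compact neighbourhood $V$ of $|z_0|$ in a torus $\mathbb T$, and let $\pi\colon\tilde V\to V$ be a tubular neighbourhood. Take $\varepsilon$ small. Then all the maps $f_J$ and $f$ send a fixed smaller neighbourhood of $|z_0|$ in $X$ into a fixed compact set $C\subset\tilde V$. On that neighbourhood $u=\pi\circ f$ is an embedding, $C^k$-close to the inclusion. Let $\nu$ be the law of $u_*z_0$. It is carried by a continuous image of the compact space of all $t$, so its support is as claimed.

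A connection on $\pi$ and a cutoff give a continuous linear map $v\mapsto\tilde v$ from $\mathfrak X(X)$ to $\mathfrak X(\mathbb T)$, with $\tilde v$ $\pi$-related to $v$ near $C$. For a polynomial $F$ write $F[g]=F((\pi\circ g)_*z_0)$. This is a smooth function of $g$ on a $C^1$-neighbourhood of the identity, with bounded differential. Its derivative at $g$ in the direction $\tilde v\circ g$ is $(\partial_vF)[g]$. By Lemma \ref{lem:decay}, $\|Df_J\cdot\tilde v_{J+1}\|_1\to0$. Hence Lemma \ref{lem:identity} gives
\begin{equation}\label{eq:trade}
(\partial_vF)[f_J]=\sum_{a\text{ of level }\le J}\eta_a(\tilde v)\,\partial_a\bigl(F[f_J]\bigr)+o(1)
\end{equation}
as $J\to\infty$, uniformly in $t$.

Fix $v_1,\dots,v_r$. On the finite-dimensional cube of the variables of level at most $J$, define
\[
q_0=\prod_a\varrho(t_a),\qquad q_i=-\sum_a\partial_a\bigl(\eta_a(\tilde v_i)\,q_{i-1}\bigr).
\]
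These functions vanish on the boundary of the cube. Expand $q_r$ by the Leibniz rule. For each tuple $(a_1,\dots,a_r)$ there are at most $(r+1)!$ terms. Each is a product of derivatives of the $\eta_{a_i}(\tilde v_i)$ and one derivative of $q_0$, taken in variables among $t_{a_1},\dots,t_{a_r}$. Put $M=\max_{0\le s\le r}|\varrho^{(s)}|/\varrho$, so that $M\geq1$. Then \eqref{eq:eta} gives
\begin{equation}\label{eq:q}
|q_r|\le C\,\|\tilde v_1\|_m\cdots\|\tilde v_r\|_m\,Z^r\,q_0,\qquad Z=\sum_a\lambda_aM(t_a),
\end{equation}
with $C$ and $m$ independent of $J$, where the sum runs over the levels at most $J$. The functions $\varrho^{(s)}/\varrho$ are rational, so $M(t_a)$ has all moments. By Minkowski's inequality, so does the sum $Z_\infty$ over all levels.

The bound \eqref{eq:q} also holds for each $q_i$ with $i<r$, so the $L^1$ norms of all $q_i$ are bounded independently of $J$. We may therefore apply \eqref{eq:trade} and integrate by parts $r$ times in succession:
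\[
\int(\partial_{v_1}\cdots\partial_{v_r}F)[f_J]\,q_0\,dt=\int F[f_J]\,q_r\,dt+o(1).
\]
Insert \eqref{eq:q} and let $J\to\infty$. We obtain \eqref{eq:smooth}, with $B_r$ the conditional expectation of $CZ_\infty^r$ given $u_*z_0$. It lies in $L^{\infty-}(\nu)$ by Jensen's inequality.
\end{proof}

\subsection{Quasi-invariance and ergodicity}\label{sec:quasi}

Let $G\subset\Diff(X)$ be a subgroup containing the flows of all complete vector fields. It is a separable metrizable group for the compact-open $C^\infty$ topology. Choose a countable dense subgroup $\Gamma$ and positive numbers $c_\gamma$ of sum $1$. For a smooth measure $\nu$ put
\[
\bar\nu=\sum_{\gamma\in\Gamma}c_\gamma\,\gamma_*\nu .
\]
We identify $L^1(\bar\nu)$ with the space of complex measures absolutely continuous with respect to $\bar\nu$.

\begin{proposition}\label{prop:quasi}
Let $\nu$ be smooth. Then $\phi_*\nu\to\nu$ in total variation as $\phi\to\id$. The measure $\bar\nu$ is quasi-invariant under $G$, and $G$ acts on $L^1(\bar\nu)$ by a strongly continuous group of isometries.
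\end{proposition}
\begin{proof}
The currents in $\supp\nu$ are supported in a common compact subset of $X$. Near this set, a diffeomorphism $\phi$ close to the identity agrees with the end point of a compactly supported isotopy $\phi_s$ whose generator $v_s$ is $C^\infty$-small. For a polynomial $F$,
\[
\frac d{ds}\int F\circ\phi_s\,d\nu=\int\partial_{\phi_s^*v_s}(F\circ\phi_s)\,d\nu .
\]
By \eqref{eq:smooth}, this is at most $\|\phi_s^*v_s\|\,\|B_1\|_{L^1}$ times the supremum of $|F|$ on the compact set $\bigcup_s\phi_s(\supp\nu)$. Polynomials are dense in the continuous functions on that set, and the first claim follows.

If $\gamma_i\in\Gamma$ converge to $\phi\in G$, then $\gamma_{i*}\nu\to\phi_*\nu$ in total variation. So $\phi_*\nu\ll\bar\nu$ for all $\phi\in G$, and hence $\phi_*\bar\nu\ll\bar\nu$. The measures $F\,\gamma_*\nu$, with $F$ a polynomial, span a dense subspace of $L^1(\bar\nu)$. The action is continuous on each of them by the first claim.
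\end{proof}

Let $\mathcal B_1(\nu)$ be the linear span of the functions $F\ell_{v_1\cdots v_r}$, where $F$ is a polynomial, $r\geq0$ and $\ell_\emptyset=1$. By \eqref{eq:logder} and the Leibniz rule, for $b\in\mathcal B_1(\nu)$ and a vector field $v$ there is a unique $S_vb\in\mathcal B_1(\nu)$ with
\[
\int(\partial_vF)\,b\,d\nu=-\int F\,S_vb\,d\nu
\]
for all polynomials $F$. We have $S_v1=\ell_v$ and $[S_v,S_w]=S_{[v,w]}$. If $v$ is complete, with flow $\phi_t$, then testing against polynomials gives the following identity in $L^1(\bar\nu)$:
\begin{equation}\label{eq:flow}
\phi_{t*}(b\nu)=b\nu-\int_0^t\phi_{s*}\bigl((S_vb)\,\nu\bigr)\,ds .
\end{equation}

\begin{proposition}\label{prop:ergodic}
The measure $\nu$ in Theorem \ref{thm:measure} can be chosen so that $\bar\nu$ is ergodic under $G$.
\end{proposition}
\begin{proof}
Start with any $\nu$ as in the theorem, and write $\nu=p\bar\nu$. Disintegrate $\bar\nu$ over the $\sigma$-algebra of $\Gamma$-invariant Borel sets. By the ergodic decomposition theorem for countable groups \cite{GS}, almost all conditional measures $m_y$ are quasi-invariant and ergodic under $\Gamma$. Put $\nu_y=p\,m_y$.

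Let $A$ be a $\Gamma$-invariant set. Multiplication by $1_A$ on $L^1(\bar\nu)$ commutes with $\Gamma$, and so with $G$ by continuity. Multiplying \eqref{eq:flow} by $1_A$ and differentiating shows that the identity defining $S_v$ remains true when both integrals are restricted to $A$. By iteration, so does \eqref{eq:logder}, for compactly supported vector fields.

Fix countable dense sets of compactly supported vector fields and of $p$-forms, and consider the polynomials in these forms with rational coefficients. For almost every $y$, the measure $\nu_y$ is carried by $\supp\nu$, satisfies \eqref{eq:smooth} for these countably many data, and has $B_r\in L^{\infty-}(\nu_y)$ for all $r$. By continuity it satisfies \eqref{eq:smooth} for all data. Choose such a $y$ with $\nu_y\neq0$ and normalize $\nu_y$. Then $\bar\nu_y\ll m_y$, so $\bar\nu_y$ is ergodic.
\end{proof}

\section{Higher prequantum operators}

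From now on $n\geq2$, the manifold $X$ is connected of dimension at least $n$, and $\nabla\colon X\to\mathbf B^nU(1)_{\mathrm{conn}}$ has curvature $\omega$. We apply the previous section with $p=n-1$. The main result is in \ref{sec:main}.

\subsection{The Courant group and the transgressed line bundle}

We recall the standard facts about Deligne cohomology that we need, see \cite{Brylinski,BB,FRS}. For $V\subset X$ open, let $\hat H^n(V)$ be the group of equivalence classes of maps $V\to\mathbf B^{n-1}U(1)_{\mathrm{conn}}$. There is an exact sequence
\[
0\to\Omega^{n-1}(V)/\Omega^{n-1}_{\mathbb Z}(V)\to\hat H^n(V)\to H^n(V,\mathbb Z)\to0,
\]
where $\Omega^{n-1}_{\mathbb Z}$ denotes closed forms with integral periods. The classes with zero curvature, called flat, form the group $\mathrm{Hom}(H_{n-1}(V,\mathbb Z),U(1))$.

Let $\nabla^{n-1}\colon X\to\mathbf B(\mathbf B^{n-1}U(1)_{\mathrm{conn}})$ be $\nabla$ without its top connection form. By a \emph{trivialization} over $V$ we mean an equivalence class of trivializations of $\nabla^{n-1}|_V$. Trivializations exist if $H^{n+1}(V,\mathbb Z)=0$, and when they exist they form a torsor over $\hat H^n(V)$. A trivialization $\tau$ turns $\nabla|_V$ into an $n$-form $\theta_\tau$ with
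\[
d\theta_\tau=\omega,\qquad\theta_{\tau+\alpha}=\theta_\tau+d\alpha\quad(\alpha\in\Omega^{n-1}(V)).
\]

\begin{definition}
The \emph{Courant group} $\Cour(\nabla)$ is the group of pairs consisting of a diffeomorphism $\phi$ and an equivalence $\phi^*\nabla^{n-1}\simeq\nabla^{n-1}$, the latter taken up to homotopy. The \emph{quantomorphism group} $\Quant(\nabla)$ is defined in the same way with $\nabla$ in place of $\nabla^{n-1}$.
\end{definition}

These are the groups of components of the global bisections and of the global quantomorphisms of \cite{FRS}. There is an exact sequence
\[
1\to\hat H^n(X)\to\Cour(\nabla)\to G\to1,
\]
where $G\subset\Diff(X)$ is the stabilizer of the class of $\nabla$ in $H^{n+1}(X,\mathbb Z)$. An element $g$ over $\phi$ takes a trivialization $\tau$ over $V$ to a trivialization $g\tau$ over $\phi(V)$, and $g(\tau+\alpha)=g\tau+\phi_*\alpha$. The group $\Quant(\nabla)$ is the subgroup of those $g$ for which $\theta_{g\tau}=\phi_*\theta_\tau$ for all $\tau$.

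We topologize $\Cour(\nabla)$ by convergence of local data. Thus $g\to1$ means that $\phi\to\id$ and that, for each trivialization $\tau$ over $V$ and each relatively compact open $V'\subset V$, we eventually have $g\tau=\tau+\alpha_g$ over $V'$, with $\alpha_g\to0$ in $C^\infty$.

The corresponding Lie algebra is $\mathfrak{cour}(X,\omega)=\mathfrak X(X)\oplus\Omega^{n-1}(X)/d\Omega^{n-2}(X)$, with bracket
\begin{equation}\label{eq:bracket}
[(v,\alpha),(w,\beta)]=\bigl([v,w],\ \iota_vd\beta-\iota_wd\alpha-\iota_w\iota_v\omega\bigr).
\end{equation}
On pairs satisfying $\iota_v\omega+d\alpha=0$ it reduces to $([v,w],\iota_w\iota_v\omega)$. These pairs therefore form the Lie algebra $H_0(\mathfrak{Poisson}(X,\omega))$ of local observables modulo exact forms.

Let $v$ be complete, with flow $\phi_t$. Parallel transport of $\nabla$ along the flow, followed by the action of the form $\int_0^t\phi_{s*}\alpha\,ds$, defines a one-parameter subgroup $g_t=\exp t(v,\alpha)$ of $\Cour(\nabla)$. On relatively compact subsets and for small $t$ it is given by
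\begin{equation}\label{eq:exp}
g_t\tau=\tau+\int_0^t\phi_{s*}(\alpha-\iota_v\theta_\tau)\,ds .
\end{equation}
It lies in $\Quant(\nabla)$ when $\iota_v\omega+d\alpha=0$.

We now define the line bundle. Fix $\zeta\in H_{n-1}(X,\mathbb Z)$ and represent it by a nonzero simplicial cycle $z_0$. Let $\mathcal Z\subset\mathcal E$ be the set of currents $u_*z_0$, where $u$ is a $C^1$ embedding of a neighbourhood of $|z_0|$. The support of $z\in\mathcal Z$ is homeomorphic to a polyhedron of dimension $n-1$. The images of regular neighbourhoods of $|z_0|$ give it arbitrarily small neighbourhoods without cohomology in degrees $\geq n$. So trivializations exist near $\supp z$. Any two of them differ near $\supp z$ by a form $\alpha$, and $\int_z\alpha$ is well defined modulo $\mathbb Z$.

\begin{definition}
For $z\in\mathcal Z$, let $L_z$ be the Hermitian line spanned by unit vectors $\tau(z)$, one for each trivialization $\tau$ near $\supp z$, subject to
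\[
(\tau+\alpha)(z)=e^{2\pi i\int_z\alpha}\,\tau(z).
\]
\end{definition}

Countably many open subsets of $X$ suffice to express a given transition function in this form, so the transition functions of $L$ are Borel. The group $\Cour(\nabla)$ acts on $L$ by $g\cdot\tau(z)=(g\tau)(\phi z)$. In particular $\chi\in\hat H^n(X)$ acts on $L_z$ by its holonomy $\chi(z)$.

\subsection{Half-densities}

Let $\nu$ be a smooth measure as in Theorem \ref{thm:measure} and Proposition \ref{prop:ergodic}. We choose it so that its currents lie in a compact subset of an open set over which $\nabla^{n-1}$ is trivial. For $\mu\ll\bar\nu$ write $\sqrt\mu$ for the function $\sqrt{d\mu/d\bar\nu}$. The group $G$ acts unitarily on $L^2(\bar\nu)$ by
\[
V(\phi)\bigl(b\sqrt\mu\bigr)=(b\circ\phi^{-1})\sqrt{\phi_*\mu}.
\]
We have $\|\sqrt\mu-\sqrt{\mu'}\|^2_{L^2}\le\|\mu-\mu'\|_{L^1}$. So this action is strongly continuous, by Proposition \ref{prop:quasi}.

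Let $\mathcal B(\nu)\subset L^{\infty-}(\nu)$ be the algebra generated by $\mathcal B_1(\nu)$.

\begin{lemma}\label{lem:domain}
For each vector field $v$ there is a derivation $D_v$ of $\mathcal B(\nu)$ with $D_v=S_v-\ell_v$ on $\mathcal B_1(\nu)$. It is linear in $v$ and agrees with $\partial_v$ on polynomials. The operators $D_v$ and $D_v+\frac12\ell_v$ both represent the Lie algebra $\mathfrak X(X)$. If $v$ is complete, then for $b\in\mathcal B(\nu)$
\[
\frac d{dt}\Big|_{t=0}V(\phi_t)\bigl(b\sqrt\nu\bigr)=-\bigl(D_vb+\tfrac12\ell_vb\bigr)\sqrt\nu\qquad\text{in }L^2(\bar\nu).
\]
\end{lemma}
\begin{proof}
Suppose first that $v$ is complete. Let $b=b_1\cdots b_r$, with $r\geq1$ and $b_i\in\mathcal B_1(\nu)$, and put
\[
b'=\sum_i(S_vb_i)\prod_{j\neq i}b_j+(\tfrac12-r)\,\ell_vb .
\]
Let $p_t$ be the density of $\phi_{t*}\nu$, and write $c_t=c\circ\phi_{-t}$ for a function $c$. By \eqref{eq:flow} and Fubini's theorem, for almost every $z$ the functions $p_t(z)$ and $q_{i,t}(z)=(b_i)_t(z)\,p_t(z)$ have versions that are locally absolutely continuous in $t$. Their derivatives are $-(\ell_v)_tp_t$ and $-(S_vb_i)_tp_t$.

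Fix such a $z$, and for $\delta>0$ consider the locally absolutely continuous function
\[
\Phi^\delta_t=q_{1,t}\cdots q_{r,t}\,(p_t+\delta)^{\frac12-r}.
\]
As $\delta\to0$ it converges to $b_t\sqrt{p_t}$, and its derivative converges to $-b'_t\sqrt{p_t}$, for almost every $t$. The derivative is bounded by
\[
\Bigl(\sum_i\bigl|(S_vb_i)\textstyle\prod_{j\neq i}b_j\bigr|+r\,|\ell_vb|\Bigr)_t\sqrt{p_t}.
\]
This bound is the image under $V(\phi_t)$ of a fixed element of $L^2(\bar\nu)$. So it is locally integrable in $t$ for almost every $z$. Dominated convergence, Fubini's theorem and the continuity of $V$ now give
\[
V(\phi_t)(b\sqrt\nu)=b\sqrt\nu-\int_0^tV(\phi_s)(b'\sqrt\nu)\,ds .
\]
Thus $b\mapsto b'$ extends to a well defined linear map on $\mathcal B(\nu)$. The formula for $b'$ shows that $D_vb=b'-\frac12\ell_vb$ is a derivation extending $S_v-\ell_v$, and that it is linear in $v$. It involves $v$ only through finitely many logarithmic derivatives and polynomials, and these depend only on the restriction of $v$ to a compact set. A cutoff therefore defines $D_v$ for every $v$.

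Applying $[S_v,S_w]=S_{[v,w]}$ to the function $1$ gives $D_v\ell_w-D_w\ell_v=\ell_{[v,w]}$. It follows that $[D_v,D_w]=D_{[v,w]}$ on $\mathcal B_1(\nu)$. Both sides are derivations, so they agree on $\mathcal B(\nu)$. The same two identities give the commutation relations for $D_v+\frac12\ell_v$.
\end{proof}

\subsection{The representation theorem}\label{sec:main}

\begin{definition}
The \emph{prequantum Hilbert space} $\mathcal H_\zeta$ is the space of measurable sections of $L$ that are square integrable with respect to $\bar\nu$. An element $g\in\Cour(\nabla)$ over $\phi$ acts on it by
\[
(U(g)s)(z)=\sqrt{\phi_*\bar\nu}(z)\ \,g\cdot s(\phi^{-1}z).
\]
\end{definition}

This is a unitary representation on a separable Hilbert space. Each $\phi_*\nu$ is carried by cycles of class $\phi_*\zeta$. So $\mathcal H_\zeta$ is the orthogonal sum of nonzero subspaces $\mathcal H_\zeta(\zeta')$, indexed by the classes $\zeta'$ in the orbit $G\zeta$.

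\begin{theorem}\label{thm:main}
The representation $U$ of $\Cour(\nabla)$ on $\mathcal H_\zeta$ has the following properties.
\begin{enumerate}
\item It is strongly continuous and irreducible.
\item There are a dense $U$-invariant subspace $\mathcal D$ and symmetric operators $O(x)\colon\mathcal D\to\mathcal D$, linear in $x\in\mathfrak{cour}(X,\omega)$, such that
\[
[O(x),O(y)]=\tfrac i{2\pi}\,O([x,y]).
\]
The operator $O(0,\alpha)$ is multiplication by $\int_z\alpha$.
\item If $x=(v,\alpha)$ with $v$ complete, then $O(x)$ is essentially self-adjoint on $\mathcal D$, and $U(\exp tx)=e^{2\pi itO(x)}$.
\item A flat class $\chi\in\hat H^n(X)$ acts on $\mathcal H_\zeta(\zeta')$ by the scalar $\chi(\zeta')$. The kernel of $U$ consists of the flat classes that are trivial on $G\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $(\mu,\tau)$ a \emph{chart} if $\mu=\phi_*\nu$ for some $\phi\in G$ and $\tau$ is a trivialization near a compact set that supports all currents in $\supp\mu$. Every $\phi_*\nu$ occurs in a chart, and $\Cour(\nabla)$ permutes the charts. Let $\mathcal D$ be the span of the vectors
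\[
b\,\tau\sqrt\mu,\qquad(\mu,\tau)\text{ a chart},\quad b\in\mathcal B(\mu).
\]
It is invariant under $U$. The sets on which the functions $\sqrt{\gamma_*\nu}$, $\gamma\in\Gamma$, are positive cover $\mathcal E$ up to a null set. Hence the vectors with $b$ a polynomial already span a dense subspace.

\emph{Continuity.} For $g$ near $1$ we have
\begin{equation}\label{eq:local}
U(g)\bigl(b\,\tau\sqrt\mu\bigr)=e^{2\pi i\int_z\alpha_g}\,\tau\,V(\phi)\bigl(b\sqrt\mu\bigr).
\end{equation}
As $g\to1$, the phase tends to $1$ uniformly on the support of this vector, and $V$ is strongly continuous. So $U$ is strongly continuous.

\emph{The operators.} In a chart put
\begin{equation}\label{eq:R}
R(v,\alpha)\bigl(b\,\tau\sqrt\mu\bigr)=\Bigl(D_vb+\tfrac12\ell_vb+2\pi i\,b\int_z(\iota_v\theta_\tau-\alpha)\Bigr)\tau\sqrt\mu,\qquad O=\tfrac i{2\pi}R,
\end{equation}
where $D_v$ and $\ell_v$ are those of $\mu$. This is \eqref{eq:formal} with the half-density term $\frac12\ell_v$. After a cutoff the integral is a polynomial, so the right hand side lies in $\mathcal D$.

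Suppose that $v$ is complete. By \eqref{eq:exp}, \eqref{eq:local} and Lemma \ref{lem:domain}, $-R(v,\alpha)$ is the derivative at $t=0$ of the unitary group $U(\exp t(v,\alpha))$. So $R(v,\alpha)$ is well defined and skew-symmetric on $\mathcal D$. The same holds for every $v$, because on finitely many charts we may replace $v$ by a compactly supported field. A dense subspace of the domain of a generator that is invariant under the group is a core \cite[Theorem VIII.11]{RS}. This proves (3).

Modulo exact forms, which integrate to zero over $z$, Cartan's formulas give
\[
\mathcal L_v\iota_w\theta_\tau-\mathcal L_w\iota_v\theta_\tau\equiv\iota_{[v,w]}\theta_\tau+\iota_w\iota_v\omega .
\]
With Lemma \ref{lem:domain} and \eqref{eq:bracket} we obtain $[R(x),R(y)]=R([x,y])$ in each chart. This proves (2).

\emph{Irreducibility.} A form $\alpha$ acts by multiplication by $e^{2\pi i\int_z\alpha}$. Countably many of these functions separate the points of $\mathcal E$, so they generate the von Neumann algebra $L^\infty(\bar\nu)$. This algebra is maximal abelian on $\mathcal H_\zeta$, since $L$ has rank one. An operator commuting with $U$ is therefore multiplication by a $G$-invariant function. By ergodicity it is a scalar.

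\emph{The kernel.} The holonomy of a flat class depends only on the homology class of the cycle, which gives the first statement in (4). Now suppose that $U(g)=1$, with $g$ over $\phi$. Then $U(g)$ commutes with all multiplication operators, so $\phi z=z$ almost everywhere. The fixed set of $\phi$ in $\mathcal E$ is closed, so it contains the support of every $\psi_*\nu$ with $\psi\in G$. In particular it contains an orbit $Gz_1$, with $z_1\in\supp\nu$.

The group $G$ is transitive on pairs of distinct points. If $\phi(x)\neq x$, some cycle in $Gz_1$ has a support that contains $x$ and misses $\phi(x)$. This is impossible, so $\phi=\id$ and $g$ is a class $\chi\in\hat H^n(X)$.

The holonomy of $\chi$ is continuous on each $\supp\psi_*\nu$, so it equals $1$ on $Gz_1$. Differentiating along flows gives $\int_z\iota_v\,\mathrm{curv}(\chi)=0$ for all $z\in Gz_1$ and all compactly supported $v$. Localizing $v$, we see that $\iota_v\mathrm{curv}(\chi)$ vanishes on the tangent planes to the open $(n-1)$-simplices of $z$. As $z$ runs through $Gz_1$, these are all the $(n-1)$-planes in $TX$. So $\chi$ is flat, and (4) follows.
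\end{proof}

\begin{corollary}[Higher prequantum representation]\label{cor:KS}
On the separable Hilbert space $\bigoplus_\zeta\mathcal H_\zeta$, the group $\Quant(\nabla)$ has a faithful strongly continuous unitary representation. The operators $O(v,H)$ represent $H_0(\mathfrak{Poisson}(X,\omega))$ faithfully and satisfy Dirac's rule on a dense invariant domain. They are essentially self-adjoint on it whenever $v$ is complete.
\end{corollary}
\begin{proof}
The group $H_{n-1}(X,\mathbb Z)$ is countable, and a flat class that is trivial on all of it is zero. It remains to check faithfulness on the Lie algebra. If $O(0,\alpha)=0$ for all $\zeta$, then every real multiple of $\alpha$ acts trivially. So $\alpha$ is closed with zero periods, hence exact. If $O(v,\alpha)=0$ for all $\zeta$, then bracketing with $(0,\beta)$ shows that $\iota_vd\beta$ is exact for every $\beta$. Hence $\mathcal L_vd\beta=0$ for every $\beta$, which forces $v=0$.
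\end{proof}

\begin{remark}
A representation of an $L_\infty$-algebra by operators on an ungraded vector space factors through $H_0$. So Corollary \ref{cor:KS} retains as much of $\mathfrak{Poisson}(X,\omega)$ as a Hilbert space can. The remaining homology belongs to states of higher codimension. Theorem \ref{thm:measure} provides measures on cycles of those dimensions too.
\end{remark}

\section{Examples}\label{sec:examples}

We specialize Theorem \ref{thm:main} to the following data.

\begin{center}
\begin{tabular}{|c||l|l|}
\hline
& manifold and closed form & what is represented\\
\hline\hline
\ref{sec:volume} & closed manifold with a volume form & exact divergence-free vector fields\\
\hline
\ref{sec:multi} & base of a multicotangent bundle & field and momentum observables\\
\hline
\ref{sec:fields} & bundle of connections, Chern--Weil form & Chern--Simons observables\\
\hline
\ref{sec:MF} & $\Sigma^3\times SU(m)$, Chern--Simons 5-form & Mickelsson--Faddeev algebra\\
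\hline
\end{tabular}
\end{center}

\subsection{Volume forms and vortex filaments}\label{sec:volume}

Let $X$ be closed, of dimension $n+1\geq3$, and let $\omega$ be a volume form with integral total volume. Every $(n-1)$-form is Hamiltonian, and
\[
H_0(\mathfrak{Poisson}(X,\omega))=\Omega^{n-1}(X)/d\Omega^{n-2}(X).
\]
By the theorem of Janssens, Ryvkin and Vizman \cite{JRV}, this is the universal central extension of the Lie algebra of exact divergence-free vector fields. The continuous second cohomology of the latter is $H_{n-1}(X,\mathbb R)$, where a cycle $z_0$ gives the cocycle $\int_{z_0}\iota_w\iota_v\omega$.

\begin{corollary}
The universal central extension has a faithful representation by essentially skew-adjoint operators on a separable Hilbert space, which exponentiates to a unitary representation of $\Quant(\nabla)$. Every integral class in $H_{n-1}(X,\mathbb R)$ is the class of a projective unitary representation of the exact divergence-free vector fields.
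\end{corollary}
\begin{proof}
The first statement is Corollary \ref{cor:KS}. For the second, work on $\mathcal H_\zeta(\zeta)$. There the operator $O_v=O(v,H)-\int_{z_0}H$ does not depend on the choice of the Hamiltonian form $H$ of $v$, and
\[
[O_v,O_w]=\tfrac i{2\pi}\Bigl(O_{[v,w]}+\int_{z_0}\iota_w\iota_v\omega\Bigr).\qedhere
\]
\end{proof}

For $n=2$ and $z_0$ a knot, this is a prequantum Hilbert space for a vortex filament. Its states are wave functions on $C^k$ knots, for any prescribed finite $k$.

\subsection{Multicotangent bundles}\label{sec:multi}

Let $\pi\colon M=\Lambda^nT^*X\to X$, with tautological $n$-form $\Theta$, and give $M$ the closed form $\Omega=d\Theta+\pi^*\omega$. This is the covariant phase space of an $(n-1)$-brane moving in $X$ in the background $\nabla$. Its standard observables are the $(n-1)$-forms
\[
H_{v,\alpha}=\iota_v\Theta+\pi^*\alpha ,\qquad v\in\mathfrak X(X),\quad\alpha\in\Omega^{n-1}(X).
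\]
The Hamiltonian vector field of $H_{v,\alpha}$ is the natural lift of $v$ plus the vertical translation by the $n$-form $-d\alpha-\iota_v\omega$. Modulo exact forms, the Poisson bracket of $H_{v,\alpha}$ and $H_{w,\beta}$ is minus the Lie derivative of the first along the Hamiltonian vector field of the second. This is $H_{[(v,\alpha),(w,\beta)]}$, for the bracket \eqref{eq:bracket}. So Theorem \ref{thm:main} has the following reading.

\begin{corollary}
The assignment $H_{v,\alpha}\mapsto O(v,\alpha)$ satisfies Dirac's rule, and the associated unitary representation of $\Cour(\nabla)$ is irreducible. The observables pulled back from $X$ generate a maximal abelian algebra.
\end{corollary}

Wave functions now depend only on cycles in the base $X$, and not on momenta. Relative to $(M,\Omega)$ we have thus obtained a quantization in the vertical polarization, rather than a prequantization.

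\subsection{Fields on a fixed manifold and Chern--Simons theory}\label{sec:fields}

Let $X\to\Sigma$ be a fibre bundle over a closed connected oriented $(n-1)$-manifold, and let $z_0$ be the graph of a section. Cycles that are $C^1$-close to $z_0$ are again graphs, so we may take $\nu$ to be a measure on $C^k$ sections. By the proof of Proposition \ref{prop:quasi}, averaging $\nu$ over a countable dense subgroup gives a measure on $C^k$ sections that is quasi-invariant under all bundle automorphisms covering orientation-preserving diffeomorphisms.

Let $\mathcal D^{\mathrm{sec}}\subset\mathcal D$ be the span of the charts $(\phi_*\nu,\tau)$ with $\phi\in G$ such an automorphism, and let $\mathcal H^{\mathrm{sec}}$ be its closure. The space $\mathcal D^{\mathrm{sec}}$ is preserved by all the operators $O(x)$ and by the elements of $\Cour(\nabla)$ that cover these automorphisms. Hence $O(v,\alpha)$ is essentially self-adjoint on it when $v$ is complete and projectable.

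\begin{example}
Let $\Sigma$ be a surface and $K$ a compact, simple, simply connected group, and take $X=T^*\Sigma\otimes\mathfrak k$. Sections of $X$ are connections on the trivial $K$-bundle, and $X$ carries a tautological connection $\mathbf A$. Let $\nabla$ be the composite of $\mathbf A\colon X\to\mathbf BK_{\mathrm{conn}}$ with the Chern--Simons 3-connection $\nabla_{\mathrm{CS}}$ of \cite{FRS}, so that $\omega=\langle F_{\mathbf A},F_{\mathbf A}\rangle$.

An element of $C^\infty(\Sigma,K)\rtimes\Diff^+(\Sigma)$ acts on $X$ and changes $\mathbf A$ by a specified gauge transformation, so it defines a quantomorphism. Translation by $B\in\Omega^1(\Sigma,\mathfrak k)$ is Hamiltonian, with Hamiltonian form $2\langle B,\mathbf A\rangle$. Thus $\mathcal H^{\mathrm{sec}}$ is a separable prequantum Hilbert space for Chern--Simons theory. Gauge transformations, diffeomorphisms and the Heisenberg group of the space of connections all act on it unitarily.
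\end{example}

\subsection{The Mickelsson--Faddeev extension}\label{sec:MF}

Let $\Sigma$ be a closed connected oriented 3-manifold and let $K=SU(m)$ with $m\geq3$. The gauge group $\mathcal G=C^\infty(\Sigma,K)$ acts on $a\in\Omega^1(\Sigma,\mathfrak k)$ by $h\cdot a=hah^{-1}+dh\,h^{-1}$. Thus $a$ is minus the usual connection form, and its curvature is $f=da-a^2$.

Let $\mathrm{Aff}$ be the space of $i\mathbb R$-valued affine functions $F(a)=i\int_\Sigma\tr(B\wedge a)+\mathrm{const}$, with $B\in\Omega^2(\Sigma,\mathfrak k)$. An element $x\in C^\infty(\Sigma,\mathfrak k)$ acts on it by $(x\cdot F)(a)=\frac d{dt}\big|_{t=0}F(e^{-tx}\cdot a)$. For an integer $\kappa\neq0$, the \emph{Mickelsson--Faddeev algebra} is the extension of $C^\infty(\Sigma,\mathfrak k)$ by $\mathrm{Aff}$ defined by the cocycle
\[
c_\kappa(x,y)(a)=\frac{\kappa}{12\pi^2}\int_\Sigma\tr\bigl(a\,(dx\,dy-dy\,dx)\bigr).
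\]
Rescaling $\mathrm{Aff}$ identifies the Lie algebras obtained from all nonzero multiples of this cocycle.\footnote{The cocycle of a single Weyl fermion is $c_\kappa$ with $\kappa=\pm\frac12$. We take $\kappa$ integral so that the 5-form below has integral periods.}

\begin{theorem}\label{thm:MF}
The Mickelsson--Faddeev algebra has a faithful representation on a dense subspace of a separable Hilbert space, by essentially skew-adjoint operators. The subalgebra $\mathrm{Aff}$ acts by multiplication, with respect to a measure on connections of any prescribed finite differentiability. The unitary groups generated by these operators belong to a strongly continuous unitary representation of an abelian extension of the identity component of $\mathcal G$.
\end{theorem}

\begin{proof}
Fix any smooth $a_0$, with curvature $f_0$. On $X=\Sigma\times K$, with $h$ the second projection, put
\[
\mathbf a=ha_0h^{-1}+dh\,h^{-1},\qquad f=hf_0h^{-1},\qquad
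\omega=\frac{i\kappa}{240\pi^3}\tr\bigl(\mathbf a^5+5\,\mathbf a^3f+10\,\mathbf af^2\bigr).
\]
This is a Chern--Simons form, whose differential is a multiple of $\tr f^3$. Since $f^2=0$ for reasons of dimension, $\omega$ is closed and its last term vanishes. The same formula on $[0,1]\times X$, with $sa_0$ in place of $a_0$, also gives a closed form, so the class of $\omega$ does not depend on $a_0$. For $a_0=0$ it is $\pm\kappa$ times the transgression of the third Chern class. Hence $\omega$ is the curvature of some $\nabla\colon X\to\mathbf B^4U(1)_{\mathrm{conn}}$.

We use the space $\mathcal H^{\mathrm{sec}}$ of Section \ref{sec:fields}, for the graph of the constant map $1$. A cycle $z$ is now the graph of a map $h\colon\Sigma\to K$, and $\mathbf a$ restricts on it to $a=h\cdot a_0$. In particular every $F\in\mathrm{Aff}$, evaluated at $a$, is the integral over $z$ of a 3-form on $X$. For $x\in C^\infty(\Sigma,\mathfrak k)$ let $v_x$ be the vertical vector field $-xh$, so that $[v_x,v_y]=v_{[x,y]}$. Put
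\[
\alpha_x=\frac{i\kappa}{48\pi^3}\tr\bigl(x\,(\mathbf a^3+\mathbf af+f\mathbf a)\bigr),\qquad R_x=R(v_x,\alpha_x),
\]
with $R$ as in \eqref{eq:R}. We let $(x,F)$ act by $R_x+F(a)$. Then $[R_x,F]=x\cdot F$, and by \eqref{eq:bracket}
\begin{equation}\label{eq:defect}
[R_x,R_y]-R_{[x,y]}=2\pi i\int_z\bigl(\iota_{v_y}\iota_{v_x}\omega-\mathcal L_{v_x}\alpha_y+\mathcal L_{v_y}\alpha_x+\alpha_{[x,y]}\bigr).
\end{equation}
We must show that the right hand side is $c_\kappa(x,y)(a)$. Both are continuous in $h$ for the $C^1$ topology, so we may take $h$ smooth.

This is the classical descent computation of \cite{Faddeev,Mickelsson}, which we include. Pull back to $\Sigma\times\mathcal G$, where the exterior derivative is $d+\delta$. There $\mathbf a=a+c$ with $c=\delta h\,h^{-1}$, and
\[
\delta c=c^2,\qquad\delta a=-dc+ac+ca,\qquad\delta f=cf-fc .
\]
Put $Y=a^3+af+fa$. The component of $\omega$ of bidegree $(3,2)$ is
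\[
\frac{i\kappa}{48\pi^3}\bigl(\tr(c^2Y)+\tr(c\,a\,c\,da)\bigr).
\]
On the other hand,
\[
\delta\tr(cY)=-\tr(c^2Y)+\tr\bigl((c\,dc+dc\,c)\,da\bigr)-\tr(dc\,a\,c\,a).
\]
Applying $d$ to $\tr((c\,dc+dc\,c)a)$ and to $\tr(caca)$ shows that, modulo $d$-exact terms,
\[
\tr\bigl((c\,dc+dc\,c)\,da\bigr)\equiv2\tr(a\,dc\,dc),\qquad\tr(dc\,a\,c\,a)\equiv\tr(c\,a\,c\,da).
\]
Therefore
\[
\omega^{(3,2)}\equiv\frac{i\kappa}{24\pi^3}\tr(a\,dc\,dc)+\delta\sigma,\qquad\sigma=-\frac{i\kappa}{48\pi^3}\tr(cY).
\]
Contract with $v_x$ and then with $v_y$. Since $\iota_{v_x}c=-x$, the form $\iota_{v_x}\sigma$ is the restriction of $\alpha_x$ to the graph. So by Cartan's formula the contribution of $\delta\sigma$ cancels the last three terms of \eqref{eq:defect}. Since $\iota_{v_x}dc=dx$, we have
\[
\iota_{v_y}\iota_{v_x}\tr(a\,dc\,dc)=-\tr\bigl(a\,(dx\,dy-dy\,dx)\bigr).
\]
Hence \eqref{eq:defect} equals $c_\kappa(x,y)(a)$, and we have a representation on $\mathcal D^{\mathrm{sec}}$.

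Each of its operators has the form $R(v_x,\alpha)$, with $v_x$ complete and vertical. So it is essentially skew-adjoint, and it generates a one-parameter subgroup of the preimage in $\Cour(\nabla)$ of the identity component of $\mathcal G$. This preimage is an extension by the abelian group $\hat H^4(X)$, and it acts on $\mathcal H^{\mathrm{sec}}$ by a strongly continuous unitary representation.

It remains to prove faithfulness. Let $\mathcal O$ be the orbit, under the identity component of $\mathcal G$, of the connection defined by a cycle in $\supp\nu$. An affine function that acts by zero vanishes on $\mathcal O$, by continuity and quasi-invariance. At any given point of $\Sigma$, the connections in $\mathcal O$ take every possible value.

Suppose that $(x,F)$ acts by zero. Then so does $x\cdot F'$ for every $F'\in\mathrm{Aff}$, so $dx+[x,a]=0$ for all $a\in\mathcal O$. Hence $x$ takes values in the centre of $\mathfrak k$, and $x=0$. Now $F$ vanishes on $\mathcal O$. Differentiating along the orbit at two connections $a,a'\in\mathcal O$ and subtracting gives
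\[
\int_\Sigma\tr\bigl(B\wedge[y,a-a']\bigr)=0\qquad\text{for all }y\in C^\infty(\Sigma,\mathfrak k).
\]
Since $[\mathfrak k,\mathfrak k]=\mathfrak k$, this forces $B=0$. So $F$ is constant, and hence zero.
\end{proof}

\begin{remark}
Theorem \ref{thm:MF} is consistent with Pickrell's theorem \cite{Pickrell}. His result concerns the much larger group of operators defined by a Schatten class condition, whereas our measure is quasi-invariant under smooth gauge transformations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} C.~B\"ar, C.~Becker, \emph{Differential characters}, Lecture Notes in Math. 2112, Springer (2014).

\bibitem{Brylinski} J.-L.~Brylinski, \emph{Loop spaces, characteristic classes and geometric quantization}, Birkh\"auser (1993).

\bibitem{BunkSzabo} S.~Bunk, R.~J.~Szabo, \emph{Fluxes, bundle gerbes and 2-Hilbert spaces}, Lett. Math. Phys. 107 (2017).

\bibitem{Faddeev} L.~D.~Faddeev, \emph{Operator anomaly for the Gauss law}, Phys. Lett. B 145 (1984).

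\bibitem{FRS} D.~Fiorenza, C.~L.~Rogers, U.~Schreiber, \emph{Higher $U(1)$-gerbe connections in geometric prequantization}, Rev. Math. Phys. 28 (2016).

\bibitem{Gawedzki} K.~Gaw\c{e}dzki, \emph{Topological actions in two-dimensional quantum field theories}, in: Nonperturbative quantum field theory (Carg\`ese 1987), Plenum (1988).

\bibitem{Goldin} G.~A.~Goldin, \emph{Nonrelativistic current algebras as unitary representations of groups}, J. Math. Phys. 12 (1971).

\bibitem{GMS} G.~A.~Goldin, R.~Menikoff, D.~H.~Sharp, \emph{Diffeomorphism groups and quantized vortex filaments}, Phys. Rev. Lett. 58 (1987).

\bibitem{GS} G.~Greschonig, K.~Schmidt, \emph{Ergodic decomposition of quasi-invariant probability measures}, Colloq. Math. 84/85 (2000).

\bibitem{HM} M.~Hairer, J.~C.~Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. 164 (2006).

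\bibitem{HV} S.~Haller, C.~Vizman, \emph{Non-linear Grassmannians as coadjoint orbits}, Math. Ann. 329 (2004).

\bibitem{Hamilton} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982).

\bibitem{Hormander} L.~H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. 62 (1976).

\bibitem{Ismagilov} R.~S.~Ismagilov, \emph{Representations of infinite-dimensional groups}, Transl. Math. Monogr. 152, AMS (1996).

\bibitem{JRV} B.~Janssens, L.~Ryvkin, C.~Vizman, \emph{Universal central extension of the Lie algebra of exact divergence-free vector fields}, arXiv:2409.05182.

\bibitem{Kostant} B.~Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. 170, Springer (1970).

\bibitem{Mickelsson} J.~Mickelsson, \emph{Chiral anomalies in even and odd dimensions}, Comm. Math. Phys. 97 (1985).

\bibitem{Pickrell} D.~Pickrell, \emph{On the Mickelsson--Faddeev extension and unitary representations}, Comm. Math. Phys. 123 (1989).

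\bibitem{RasettiRegge} M.~Rasetti, T.~Regge, \emph{Vortices in He II, current algebras and quantum knots}, Physica A 80 (1975).

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, Academic Press (1980).

\bibitem{Rogers} C.~L.~Rogers, \emph{$L_\infty$-algebras from multisymplectic geometry}, Lett. Math. Phys. 100 (2012).

\bibitem{RogersThesis} C.~L.~Rogers, \emph{Higher symplectic geometry}, PhD thesis, University of California, Riverside (2011).

\bibitem{RW} C.~L.~Rogers, J.~Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, arXiv:2409.08957.

\bibitem{Shav} E.~T.~Shavgulidze, \emph{A measure that is quasi-invariant with respect to the action of a group of diffeomorphisms of a finite-dimensional manifold}, Soviet Math. Dokl. 38 (1989).

\bibitem{VGG} A.~M.~Vershik, I.~M.~Gelfand, M.~I.~Graev, \emph{Representations of the group of diffeomorphisms}, Russian Math. Surveys 30 (1975).

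\end{thebibliography}

\end{document}
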